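\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}
\newenvironment{proof}{{\bf Proof:  }}{\hfill\rule{2mm}{2mm}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathsf{D}}
\newcommand{\ds}{\mathsf{d}^*}

\title{The Davenport Constant up to a Logarithmic Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the Davenport constant of every finite abelian group to within a factor logarithmic in its rank: for a group with invariant factors $n_1,\dots,n_r$ it lies between $\sum_j (n_j-1)$ and $(20+4\log r)\sum_j(n_j-1)$. We also give a condition, in terms of the number of terms outside each subgroup, under which the subset sums of a sequence fill the whole group.
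\end{abstract}

\section{Introduction}
The \emph{Davenport constant} $\D(G)$ of a finite abelian group $G$ is the least $m$ such that every sequence of $m$ elements of $G$ has a non-empty subsequence with sum zero. Its value for two basic classes of groups goes back to Olson \cite{Ols} and, independently, Kruyswijk (see \cite{Gao} for a survey). We list invariant factors in decreasing order, so that
\[
G=C_{n_1}\oplus\dots\oplus C_{n_r},\qquad 1<n_r\mid n_{r-1}\mid\dots\mid n_1,
\]
has rank $r$ and exponent $n_1$, and we put $\ds(G)=\sum_{j=1}^r(n_j-1)$. Taking $n_j-1$ copies of a generator of each factor shows that $\D(G)>\ds(G)$.
\begin{theorem}
\label{T:Olson}
(\cite{Ols}) If $G$ is a $p$-group, or has rank at most two, then $\D(G)=\ds(G)+1$.
\end{theorem}
Equality fails in general \cite{Ger}, and it is a long-standing problem to decide how far $\D(G)$ can be from $\ds(G)$. We show that the two are never far apart. The precise statement is Theorem \ref{T:Main}; in its simplest form it says that every non-trivial finite abelian group satisfies
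\begin{equation}
\label{E:Simple}
\ds(G)<\D(G)\leq(20+4\log r)\,\ds(G),
\end{equation}
where $\log$ is the natural logarithm. Since $r\leq\ds(G)$, we obtain $\D(G)=\ds(G)^{1+o(1)}$ as $|G|\to\infty$, with no assumption on the structure of $G$.

The term $\log r$ may be replaced by the entropy of the distribution proportional to $(n_j-1)_j$. This gives the exact order of magnitude of $\D(G)$ whenever that entropy is bounded, for instance for all groups whose invariant factors are distinct. We do not decide whether $\D(G)=O(\ds(G))$ holds for all groups.

The classical upper bound for an arbitrary group is due to van Emde Boas and Kruyswijk. It was proved again by Meshulam, and by Alford, Granville, and Pomerance in their work on Carmichael numbers.
\begin{theorem}
\label{T:Classical}
(\cite{Emd}, \cite{Mes}, \cite{Alf}) Every non-trivial finite abelian group satisfies
\[
\D(G)\leq n_1\left(1+\log\frac{|G|}{n_1}\right).
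\]
\end{theorem}
Sharper estimates are known in special ranges. The work of Alon and Dubiner \cite{Dub} gives $\D(G)\leq(cr\log 2r)^rn_1$ for an absolute constant $c$, and Girard \cite{Gir} proved that $\D(C_n^r)\sim rn$ for fixed $r$. Bhowmik and Schlage-Puchta \cite{Bho} showed that $\D(G)\leq n_1+|G|/n_1-1$ when $n_1^2\geq|G|$. Narkiewicz and \'Sliwa \cite{Nar} conjectured that $\D(G)\leq\sum_jn_j$ for all $G$. A recent preprint of Wang \cite{Wan}, which we quote from memory and do not use, refutes this exact inequality and gives a bound of the form $\D(G)=O(rn_1)$; compare Proposition \ref{P:Characters} below.

The bounds above which apply to all groups charge every cyclic factor as if it were the largest one, and so they can exceed $\ds(G)$ by a factor of order $r$ or more. For example, if $G=C_{2k}\oplus C_2^k$ then $\ds(G)=3k-1$, whereas both $rn_1$ and the bound of Theorem \ref{T:Classical} have order $k^2$. Inequality \ref{E:Simple} gives $O(k\log k)$.

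We next fix notation. All groups are finite, abelian, and written additively. A \emph{sequence} $S$ over $G$ is a finite multiset of elements of $G$, and $\Sigma(S)$ is the set of sums of its subsequences, the empty one included. For a subgroup $H\leq G$ we write $S\cap H$ and $S\setminus H$ for the subsequences of terms inside and outside $H$; their lengths are counted with multiplicity. The \emph{density} of $A\subseteq G$ is $\mu(A)=|A|/|G|$.

Our main tool is Ruzsa's form of the Pl\"unnecke inequality for different summands.
\begin{theorem}
\label{T:Ruzsa}
(\cite{Ruz}) Let $A,B_1,\dots,B_s$ be non-empty subsets of $G$. Then
\[
|B_1+\dots+B_s|\leq|A|\prod_{i=1}^s\frac{|A+B_i|}{|A|}.
\]
\end{theorem}
The idea of growing a set of subset sums by means of a sumset inequality comes from the study of additive bases. Extending a theorem of Alon, Linial, and Meshulam \cite{Alo}, Lev, Muzychuk, and Pinchasi \cite{Lev} showed that $\Sigma(S)=G$ whenever $S$ is a union of more than $2n_1\log\log_2|G|$ generating sets. That count again involves the product of the rank and the exponent. To avoid it we spend the terms of $S$ one at a time, always taking the most useful one. The danger is that the terms outside some subgroup $H$ may run out. We meet it by proving an inequality for pairs of sets which passes from $H$ and $G/H$ to $G$ without loss.

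In Section 2 we attach a family of superadditive weights to a group and use them to bound from below the growth produced by a single generator. In Section 3 we define spread sequences and prove the inequality for pairs of sets. In Section 4 we show that the subset sums of a sufficiently spread sequence fill the group, and we finish by deducing Theorem \ref{T:Main}.

\section{The truncated weight of a group}
We call a non-negative function $w$ on isomorphism classes of groups \emph{superadditive} if
\[
w(H)+w(G/H)\leq w(G)\qquad\text{whenever }H\leq G.
\]
Such a function vanishes on the trivial group and does not increase on passing to a subgroup or quotient. That $\ds$ is superadditive was observed in \cite{Gry}. We need the following extension.

\begin{lemma}
\label{L:Super}
Let $F:[1,\infty)\to[0,\infty)$ satisfy $F(1)=0$, and suppose that $x\mapsto F(e^x)$ is convex. Then $G\mapsto\sum_jF(n_j)$ is superadditive.
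\end{lemma}
\begin{proof}
Let $a_1\geq a_2\geq\cdots$ and $b_1\geq b_2\geq\cdots$ be the invariant factors of $H$ and $G/H$. Pad these lists, and the list $(n_j)$, with ones. Fix $i,j\geq0$. Generators of the $i$ largest factors of $H$, together with lifts of generators of the $j$ largest factors of $G/H$, generate a subgroup $L\leq G$ of rank at most $i+j$ and order at least $a_1\cdots a_ib_1\cdots b_j$. Each invariant factor of $L$ divides the corresponding invariant factor of $G$, so
\[
a_1\cdots a_i\,b_1\cdots b_j\leq n_1\cdots n_{i+j}.
\]
For large $i$ and $j$ both sides equal $|G|$. Hence the list $(\log n_j)$ majorizes the list obtained by merging $(\log a_i)$ and $(\log b_j)$. The claim follows from Karamata's inequality for the convex function $F(e^x)$.
\end{proof}

\begin{definition}
For an integer $N\geq1$ and a real number $a\geq1$ let
\[
F_N(a)=\int_1^a\min\left(1,\frac Ny\right)dy.
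\]
The \emph{$N$-truncated weight} of $G$ is $w_N(G)=\sum_jF_N(n_j)$.
\end{definition}
The derivative of $F_N(e^x)$ is $\min(e^x,N)$, so $w_N$ is superadditive by Lemma \ref{L:Super}. Clearly $w_N(G)\leq\ds(G)$. Evaluating the integral gives
\begin{equation}
\label{E:F}
F_N(a)=(t-1)+N\log\frac at,\qquad\text{where }t=\min(a,N).
\end{equation}

\begin{lemma}
\label{L:Growth}
Suppose that the terms of a non-empty sequence $S$ generate $G$, and let $A\subseteq G$ be non-empty. Put
\[
\delta=\max_{g\in S}\ \log\frac{|A+\{0,g\}|}{|A|}.
\]
Then for every integer $N\geq1$,
\[
\log\frac1{\mu(A)}\leq\left(\delta+\frac1N\right)w_N(G).
\]
\end{lemma}
\begin{proof}
Choose terms $g_1,\dots,g_s$ of $S$ so that the subgroups $G_i=\langle g_1,\dots,g_i\rangle$ increase strictly from $G_0=0$ to $G_s=G$. The quotient $G_i/G_{i-1}$ is cyclic, say of order $a_i$. We have $\prod_ia_i=|G|$, and superadditivity gives $\sum_iF_N(a_i)\leq w_N(G)$.

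Let $t_i=\min(a_i,N)$ and
\[
B=\left\{\sum_{i=1}^sc_ig_i:\ c_i\in\mathbb Z,\ 0\leq c_i<t_i\right\}.
\]
These sums are distinct, as one sees by considering the largest index at which two coefficient vectors differ. Thus $|B|=\prod_it_i$. On the other hand, $B$ is the sumset formed from $t_i-1$ copies of $\{0,g_i\}$ for each $i$. By Theorem \ref{T:Ruzsa} (or trivially, if every $t_i$ is $1$),
\[
\prod_it_i\leq|A|\exp\left(\delta\sum_i(t_i-1)\right).
\]
Taking logarithms and using Equation \ref{E:F},
\[
\log\frac{|G|}{|A|}\leq\sum_i\left(\log\frac{a_i}{t_i}+\delta(t_i-1)\right)\leq\left(\frac1N+\delta\right)\sum_iF_N(a_i),
\]
and the lemma follows.
\end{proof}

\begin{remark}
Letting $N\to\infty$ shows that some generator removes a proportion $1/\ds(G)$ of $\log(1/\mu(A))$, whatever the orders of the generators may be. Smaller values of $N$ give faster growth while $A$ is very sparse.
\end{remark}

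Before using Lemma \ref{L:Growth} we record, for comparison, what is obtained by combining the group algebra arguments behind Theorems \ref{T:Olson} and \ref{T:Classical}. It shows that the logarithm in Inequality \ref{E:Simple} is not needed when the invariant factors have comparable size. In view of \cite{Wan} we claim no priority for this bound, and nothing later depends on it.

\begin{proposition}
\label{P:Characters}
Every non-trivial group satisfies $\D(G)\leq\lceil13rn_1/4\rceil$.
\end{proposition}
\begin{proof}
Let $q$ be the largest prime power dividing $n_1$, say a power of $p$, and put $\ell=n_1/q$ and $c=13/4$. Write $G=P\oplus Q$, where $P$ is the Sylow $p$-subgroup. Since $n_1$ divides $\operatorname{lcm}(1,\dots,q)$, which is less than $e^{1.04q}$ by \cite{Ros}, we have $|Q|<e^{1.04rq}$.

Let $\mathbb F$ be algebraically closed of characteristic $p$. The group algebra $\mathbb F[G]$, with basis $(X^g)_{g\in G}$, is a product of copies of $\mathbb F[P]$ indexed by the characters $\chi$ of $Q$. The augmentation ideal $I$ of $\mathbb F[P]$ is generated by at most $r$ elements whose $q$-th powers vanish, so $I^{rq}=0$. Given $m\geq crn_1$ terms $g_i=(u_i,v_i)\in P\oplus Q$, choose independent uniform $\ell$-th roots of unity $\zeta_i\in\mathbb F$, and let $\Pi=\prod_i(1-\zeta_iX^{g_i})$. In the component $\chi$ the $i$-th factor lies in $I$ when $\zeta_i\chi(v_i)=1$. The number $Z_\chi$ of such $i$ is binomial with parameters $m$ and $1/\ell$, so
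\[
\Pr(Z_\chi\leq rq)\leq c^{rq}\,\mathbb E\,c^{-Z_\chi}\leq e^{-rq(c-1-\log c)}<e^{-1.07rq}.
\]
For some choice of the $\zeta_i$ we therefore have $Z_\chi>rq$ for all $\chi$, and then $\Pi=0$. If no non-empty subsequence had sum zero, the coefficient of $X^0$ in $\Pi$ would be $1$.
\end{proof}

\section{Spread sequences and separated sets}
We intend to apply Lemma \ref{L:Growth} repeatedly, raising $N$ as the sets grow. Throughout this section fix a real number $R\geq1$, and put
\[
T=2\log R,\qquad N(v)=\lfloor Re^{-v/2}\rfloor\quad(0\leq v\leq T).
\]
Thus $N(v)$ is a positive integer. One may think of $v$ as the time which remains.

\begin{definition}
For a group $G$ and $0\leq u\leq T$ let
\[
W_u(G)=\int_0^uw_{N(v)}(G)\,dv,\qquad
\beta_u(G)=\int_0^ue^{-v}\,\frac{w_{N(v)}(G)}{N(v)}\,dv.
\]
The \emph{cost} of $G$ at time $u$ is
\[
M_u(G)=2W_u(G)+4\log_2|G|.
\]
\end{definition}
The same $R$ is used for all groups. Consequently $W_u$, $\beta_u$, and $M_u$ are superadditive. They are also continuous and non-decreasing in $u$.

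\begin{definition}
A sequence $S$ over $G$ is \emph{$u$-spread in $G$} if
\[
|S\setminus H|\geq M_u(G/H)-2\qquad\text{for all }H\leq G.
\]
In this case we call a subgroup $H$ \emph{tight} if $0\neq H\neq G$ and $|S\setminus H|\leq M_u(G/H)$.
\end{definition}
A $u$-spread sequence has at least two terms outside every proper subgroup. It therefore generates $G$, and continues to do so after any one term is deleted.

As in the usual inductive proof of Hall's theorem, tightness allows the problem to be split in two.

\begin{lemma}
\label{L:Tight}
Let $S$ be $u$-spread in $G$ and let $H$ be tight. Then $S\cap H$ is $u$-spread in $H$, and the image of $S\setminus H$ is $u$-spread in $G/H$.
\end{lemma}
\begin{proof}
For $L\leq H$ we have, by superadditivity,
\begin{align*}
|(S\cap H)\setminus L|&=|S\setminus L|-|S\setminus H|\\
&\geq M_u(G/L)-2-M_u(G/H)\geq M_u(H/L)-2.
\end{align*}
For $H\leq L\leq G$, the image of $S\setminus H$ has exactly $|S\setminus L|\geq M_u(G/L)-2$ terms outside $L/H$.
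\end{proof}

\begin{definition}
We say that $A,C\subseteq G$ are \emph{separated by $S$} if $(A+\Sigma(S))\cap C=\emptyset$. Given $0<\gamma\leq1$ and $b\geq1$, the sequence $S$ is \emph{$(\gamma,b)$-mixing in $G$} if
\[
\mu(A)^\gamma+\mu(C)^\gamma\leq b
\]
for all sets $A,C\subseteq G$ separated by $S$.
\end{definition}
The inequality is automatic when one of the sets is empty. Moreover, separated sets are disjoint, so every sequence is $(1,1)$-mixing.

\begin{lemma}
\label{L:Extension}
Let $H\leq G$. If $S\cap H$ is $(\gamma,b_1)$-mixing in $H$ and the image of $S\setminus H$ is $(\gamma,b_2)$-mixing in $G/H$, then $S$ is $(\gamma,b_1b_2)$-mixing in $G$.
\end{lemma}
\begin{proof}
Let $A$ and $C$ be separated by $S$, and let $\overline S$ denote the image of $S\setminus H$. For a coset $x\in G/H$ put
\[
f(x)=\left(\frac{|A\cap x|}{|H|}\right)^\gamma,\qquad f'(x)=\left(\frac{|C\cap x|}{|H|}\right)^\gamma.
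\]
Suppose that $y\in x+\Sigma(\overline S)$, and choose $\sigma\in\Sigma(S\setminus H)$ with $x+\sigma=y$. The sets $(A\cap x)+\sigma$ and $C\cap y$ lie in the coset $y$ and are separated by $S\cap H$. Translating both into $H$, we find that $f(x)+f'(y)\leq b_1$.

It follows that for $0<t<b_1$ the sets $A_t=\{x:f(x)>t\}$ and $C_t=\{y:f'(y)>b_1-t\}$ are separated by $\overline S$. Hence
\begin{equation}
\label{E:Levels}
\mu(A_t)^\gamma+\mu(C_t)^\gamma\leq b_2,
\end{equation}
with densities taken in $G/H$. As $0\leq f\leq1\leq b_1$, we may write $f=\int_0^{b_1}\mathbf 1_{A_t}\,dt$. Minkowski's inequality in $L^{1/\gamma}$, for the uniform probability measure on $G/H$, gives
\[
\mu(A)^\gamma=\|f\|_{1/\gamma}\leq\int_0^{b_1}\|\mathbf 1_{A_t}\|_{1/\gamma}\,dt=\int_0^{b_1}\mu(A_t)^\gamma\,dt.
\]
Likewise $\mu(C)^\gamma\leq\int_0^{b_1}\mu(C_t)^\gamma\,dt$. Integrating Inequality \ref{E:Levels} completes the proof.
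\end{proof}

The exponent $\gamma$ is unchanged in Lemma \ref{L:Extension}, and the product $b_1b_2$ can be controlled by superadditivity. This is why the following bound does not depend on the number of times the group is split.

\begin{lemma}
\label{L:Mixing}
If $0\leq u\leq T$ and $S$ is $u$-spread in $G$, then $S$ is $(e^{-u},e^{\beta_u(G)})$-mixing in $G$.
\end{lemma}
\begin{proof}
We induct on $|G|+|S|$, treating all $u$ at once. If $G$ is trivial then one of any two separated sets is empty, and there is nothing to prove. If there is a tight subgroup $H$, the claim follows from Lemmas \ref{L:Tight} and \ref{L:Extension}, the induction hypothesis, and the inequality $\beta_u(H)+\beta_u(G/H)\leq\beta_u(G)$.

Assume then that $G$ is non-trivial and that no subgroup is tight. Let $A$ and $C$ be non-empty sets separated by $S$. Choose a term $g$ of $S$ maximizing $|A+\{0,g\}|$, and among the other terms choose $g'$ maximizing $|C+\{0,g'\}|$. Let $S'$ be obtained by deleting these two terms, and put
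\[
A'=A+\{0,g\},\qquad C'=C+\{0,-g'\}.
\]
Then $A'$ and $C'$ are separated by $S'$. Let $u'$ be the least number in $[0,u]$ for which
\[
W_u(G)-W_{u'}(G)\leq1.
\]

We first claim that
\begin{equation}
\label{E:After}
\mu(A')^{e^{-u'}}+\mu(C')^{e^{-u'}}\leq e^{\beta_{u'}(G)}.
\end{equation}
If $u'=0$, this holds because $A'$ and $C'$ are disjoint. If $u'>0$, then $W_u(G)-W_{u'}(G)=1$ by continuity, so
\[
|S'\setminus\{0\}|\geq M_u(G)-4=M_{u'}(G)-2.
\]
Every subgroup $H$ with $0\neq H\neq G$ fails to be tight, so
\[
|S'\setminus H|>M_u(G/H)-2\geq M_{u'}(G/H)-2.
\]
The condition for $H=G$ is vacuous. Thus $S'$ is $u'$-spread, and the induction hypothesis gives Inequality \ref{E:After}.

Now let $\Delta=\log(1/\mu(A))$ and $\delta=\log(|A'|/|A|)\geq0$. Since $S$ generates $G$, Lemma \ref{L:Growth} gives
\[
\Delta\leq\delta\,w_{N(v)}(G)+\frac{w_{N(v)}(G)}{N(v)}\qquad(u'\leq v\leq u).
\]
Multiply by $e^{-v}$ and integrate over $[u',u]$. Using $e^{-v}\leq e^{-u'}$ and the choice of $u'$ in the first term on the right, we obtain
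\[
(e^{-u'}-e^{-u})\Delta\leq e^{-u'}\delta+\beta_u(G)-\beta_{u'}(G).
\]
As $\log(1/\mu(A'))=\Delta-\delta$, this is equivalent to
\[
e^{-\beta_u(G)}\mu(A)^{e^{-u}}\leq e^{-\beta_{u'}(G)}\mu(A')^{e^{-u'}}.
\]
The same inequality holds for $C$ and $C'$, because $|C'|=|C+\{0,g'\}|$ and the terms from which $g'$ was chosen still generate $G$. Adding the two and applying Inequality \ref{E:After} yields $\mu(A)^{e^{-u}}+\mu(C)^{e^{-u}}\leq e^{\beta_u(G)}$.
\end{proof}

\section{The subset sums of a spread sequence}
It remains to choose $R$ so that Lemma \ref{L:Mixing} forbids even two points from being separated, and to estimate the resulting cost. Fix a non-trivial group $G$, and from now on let
\[
d=\ds(G),\qquad R=6d,\qquad T=2\log R.
\]

\begin{lemma}
\label{L:Cover}
If $K\leq G$ and $S$ is $T$-spread in $K$, then $\Sigma(S)=K$.
\end{lemma}
\begin{proof}
Since $N(v)\geq Re^{-v/2}/2$ and $w_N(K)\leq d$ for every $N$,
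\[
\beta_T(K)\leq\frac{2d}R\int_0^\infty e^{-v/2}\,dv=\frac23.
\]
Every positive integer $n$ satisfies $\log_2n\leq n-1$, so $\log|K|\leq d\log2$ and
\[
e^{-T}\log|K|\leq\frac{d\log2}{36d^2}<\frac1{50}.
\]
Suppose that $z\in K$ is not in $\Sigma(S)$. Then $\{0\}$ and $\{z\}$ are separated by $S$, and Lemma \ref{L:Mixing} gives $2|K|^{-e^{-T}}\leq e^{\beta_T(K)}$. Hence $\log2<2/3+1/50<0.69$, which is false.
\end{proof}

\begin{lemma}
\label{L:Cost}
Let $Q$ be a quotient of $G$, with invariant factors $m_1,\dots,m_s$. Then
\[
M_T(Q)\leq4\sum_{j=1}^s(m_j-1)\left(3+\log\frac{6d}{m_j-1}\right).
\]
\end{lemma}
\begin{proof}
Let $m$ be one of the $m_j$, so that $2\leq m\leq n_1\leq R$. Substituting $x=Re^{-v/2}$ and using $\lfloor x\rfloor\leq x$, we have
\begin{align*}
\int_0^TF_{N(v)}(m)\,dv
&\leq2\int_1^m\int_1^R\min\left(\frac1x,\frac1y\right)dx\,dy\\
&=2\int_1^m\left(\frac{y-1}y+\log\frac Ry\right)dy\\
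&\leq2\int_1^m\left(1+\log\frac R{y-1}\right)dy
=2(m-1)\left(2+\log\frac R{m-1}\right).
\end{align*}
Summing over the invariant factors bounds $W_T(Q)$. The lemma follows because $\log_2|Q|\leq\sum_j(m_j-1)$.
\end{proof}

Together the two lemmas give a covering criterion in which the auxiliary weights no longer appear.

\begin{corollary}
\label{C:Cover}
Let $S$ be a sequence over $G$. Suppose that for every proper subgroup $H$,
\[
|S\setminus H|\geq4\sum_j(m_j-1)\left(3+\log\frac{6d}{m_j-1}\right),
\]
where the $m_j$ are the invariant factors of $G/H$. Then $\Sigma(S)=G$.
\end{corollary}

\begin{remark}
The function $x(3+\log(6d/x))$ is increasing for $0<x\leq d$, and $d\leq r(n_1-1)$. So each invariant factor of $G/H$ contributes at most $(n_1-1)(20+4\log r)$ to the right-hand side. A generating set of $G$ has at least as many elements outside $H$ as the rank of $G/H$. Therefore $\Sigma(S)=G$ whenever $S$ is the multiset union of at least $(n_1-1)(20+4\log r)$ generating sets. Up to the constant, this replaces $\log\log|G|$ by $\log 2r$ in the theorem of \cite{Lev}.
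\end{remark}

\begin{definition}
The \emph{entropy} of $G$ is
\[
h(G)=\sum_{j=1}^r\frac{n_j-1}d\log\frac d{n_j-1}.
\]
\end{definition}

Every long sequence contains a subsequence which is spread in some subgroup, and this observation gives our main result.

\begin{theorem}
\label{T:Main}
Let $G$ be a non-trivial finite abelian group with invariant factors $n_1\geq\dots\geq n_r$. Then
\[
\D(G)\leq(20+4h(G))\,\ds(G).
\]
In particular,
\[
\D(G)\leq(20+4\log r)\,\ds(G)
\]
and
\[
\D(G)\leq\sum_{j=1}^r\bigl(20+8\log(j+1)\bigr)(n_j-1).
\]
If the invariant factors are distinct, then $\D(G)=O(n_1)$ with an absolute implied constant.
\end{theorem}
\begin{proof}
Let $S$ be a sequence over $G$ with $|S|\geq M_T(G)+1$. Choose a subgroup $K$ which is minimal subject to
\[
|S\cap K|\geq M_T(K)+1;
\]
one exists because $G$ has this property. For each proper subgroup $H$ of $K$, minimality and superadditivity give
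\[
|(S\cap K)\setminus H|=|S\cap K|-|S\cap H|>M_T(K)-M_T(H)\geq M_T(K/H).
\]
The sequence $S\cap K$ is non-empty. Delete a term $g$ from it, and call the remainder $S'$. By the last inequality $S'$ is $T$-spread in $K$, so $-g\in\Sigma(S')$ by Lemma \ref{L:Cover}. Restoring $g$ produces a non-empty subsequence of $S$ with sum zero.

We have shown that $\D(G)<M_T(G)+2$. By Lemma \ref{L:Cost},
\[
M_T(G)\leq4d\,(3+\log6+h(G))<(19.2+4h(G))\,d.
\]
This proves the first bound when $d\geq3$. When $d\leq2$ it holds because $\D(G)\leq|G|\leq4$.

The entropy of a distribution on $r$ points is at most $\log r$, which gives the second bound. Since $\sum_{j\geq1}1/(j(j+1))=1$, Gibbs' inequality yields
\[
h(G)\leq\sum_{j=1}^r\frac{n_j-1}d\log\bigl(j(j+1)\bigr)\leq\frac2d\sum_{j=1}^r(n_j-1)\log(j+1),
\]
which gives the third. Finally, distinct invariant factors satisfy $n_j\leq2^{1-j}n_1$, and the third bound is then at most $n_1\sum_{j\geq1}2^{1-j}(20+8\log(j+1))=O(n_1)$.
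\end{proof}

\end{document}
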